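\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title{Extremes of the likelihood ratio field for multiple change points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
For every fixed $k\ge2$ we determine the null limit law of the untrimmed likelihood ratio statistic for $k$ changes in the mean of $n$ independent normal observations. The centering is
\[
\lfloor k/2\rfloor\,(2\log n+\log\log n)+5\cdot\mathbf 1_{\{k\text{ odd}\}}\log\log n
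\]
plus an explicit constant, and the limit is a last passage functional of Poisson points and a Brownian motion. As applications we obtain a universal limit law for the lightly trimmed test, and the exact penalty at which least squares segmentation stops reporting changes in pure noise.

\section{Introduction}

Let $X_1,\dots,X_n$ be independent normal random variables with unit variance and partial sums $S_j$. Twice the log-likelihood ratio for testing a constant mean against a mean with $k$ change points is
\begin{equation}\label{LR}
L_n(k)=\max_{0=t_0<t_1<\dots<t_{k+1}=n}\ \sum_{i=0}^{k}\frac{(S_{t_{i+1}}-S_{t_i})^2}{t_{i+1}-t_i}-\frac{S_n^2}{n}.
\end{equation}
Its null distribution gives the critical values of the test and governs the overfitting of least squares segmentation; see \cite{CH,BM} for background. Three situations are well understood.

(i) For $k=1$, Yao and Davis \cite{YD} showed, building on the Darling--Erd\H{o}s theorem \cite{DE}, that $L_n(1)-2\log\log n-\log\log\log n$ has a limit of Gumbel type.

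(ii) If each segment must contain a fixed fraction of the sample, the statistic converges to a Brownian functional (Bai and Perron \cite{BP}). The tails of such trimmed functionals were studied by Jaru\v{s}kov\'a and Piterbarg \cite{JP} and by Antoch and Jaru\v{s}kov\'a \cite{AJ}.

(iii) The largest standardized sum over a single segment has a Gumbel limit. This is due to Siegmund and Venkatraman \cite{SV}; Kabluchko \cite{Kab} gave another proof and the continuous time version. Fang, Li and Siegmund \cite{FLS} approximated the tail of the largest contrast between two adjacent segments.

For \eqref{LR} itself with $k\ge2$, bounds of order $\log n$ are available and underlie the consistency theory of segmentation \cite{Yao,ZEF,VFLR}. As far as we know, no limit law has been found for any $k\ge2$. We find it for all $k\ge 2$. In particular,
\[
L_n(2)=2\log n+\log\log n+O_{\mathbb P}(1),\qquad L_n(3)=2\log n+6\log\log n+O_{\mathbb P}(1).
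\]
A third change point is thus worth $5\log\log n$, although a single change point is worth only $2\log\log n$. The proof shows that an optimal partition has three kinds of segments.\\
$\diamond$ There are $\lfloor k/2\rfloor$ very short segments, which we call spikes. Each uses two change points.\\
$\diamond$ The spikes are separated by segments of length of order $n$. These contribute a random term of order one, which survives in the limit.\\
$\diamond$ For odd $k$, one spike is adjacent to a segment of length $n^\alpha$. This segment contributes about $2\lambda\log n$ and its spike about $2(1-\lambda)\log n$, where $(\alpha,\lambda)$ ranges over the triangle
\[
\mathcal M=\{(\alpha,\lambda):\alpha>0,\ \lambda>0,\ \alpha+\lambda<1\}.
\]
To see why a whole triangle appears, ignore logarithms. There are $n^{1-\alpha-\lambda}$ essentially different segments of the last kind, so they exist only on $\mathcal M$. Each offers $n^\alpha$ positions for the spike, and each position succeeds with probability $n^{\lambda-1}$. The product of these three numbers is $1$.

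Our approach resembles that of Bai, D\c{e}bicki and Liu \cite{BDL}, who study Gaussian fields whose variance is maximal on a set of positive dimension. They require local stationarity in only some of the coordinates, freeze the local constants on small pieces of the optimal set, and integrate. Their two examples, sums of Brownian increments over a simplex and chi processes, meet in \eqref{LR}, which is the maximum of a chi-square field over a simplex. Their theorem does not cover \eqref{LR}, since here the variance is constant and the index set grows. In our setting $\mathcal M$ is the analogue of the optimal set. Stationarity is used in the position of a spike and in the logarithmic length of its neighbour, while the long segments are kept as they are. The new difficulty is that expected numbers of exceedances are misleading: they count pairs $(\alpha,\lambda)$ outside $\mathcal M$, and they diverge on the long segments. We therefore separate the three scales and argue conditionally.

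Section 2 states the main theorem and Section 3 gives two applications. Sections 4--6 contain the proofs, except for those of four auxiliary lemmas, which form the Appendix.

\section{Main result}

We treat discrete and continuous time together. Let $W$ be a two-sided standard Brownian motion. For an interval $I=(s,t]$ write
\[
W(I)=W(t)-W(s),\qquad V(I)=W(I)^2/|I|.
\]
Fix $\T\in\{\Z,\R\}$. A {\it segment} is an interval of length at least $1$ with endpoints in $\T$. For $n\in\T$ and a partition $P=(I_0,\dots,I_k)$ of $(0,n]$ into consecutive segments, put
\[
S(P)=\sum_{i=0}^kV(I_i)-V((0,n]),\qquad L_n(k)=\max_P S(P).
\]
For $\T=\Z$ this is \eqref{LR} under the null hypothesis.

Let $\Psi$ be the standard normal tail function, and let
\[
H=\int_0^\infty\exp\Big(-4\sum_{j\ge1}j^{-1}\Psi\big(\sqrt{j/(2t)}\big)\Big)dt
\]
be the constant of Siegmund and Venkatraman. Set
\[
(\nu,\kappa)=\begin{cases}(1/2,\ H/\sqrt{2\pi}),&\T=\Z,\\ (3/2,\ 1/\sqrt{8\pi}),&\T=\R,\end{cases}
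\qquad
\mathcal K=\int_{\mathcal M}\lambda^{1/2}(1-\lambda)^\nu\,d\alpha\,d\lambda .
\]
Define $a_n$, $d_n$ and $c_n(k)$ by
\begin{equation}\label{center}
e^{a_n/2}=\kappa n(2\log n)^\nu,\qquad e^{d_n/2}=\frac{\mathcal K(2\log n)^{5/2}}{\sqrt{8\pi}},\qquad
c_n(k)=\lfloor k/2\rfloor a_n+\mathbf 1_{\{k\text{ odd}\}}d_n .
\end{equation}

Let $\Pi,\Pi'$ be Poisson processes on $(0,1)\times\R$ with intensity $ds\times\frac12e^{-x/2}dx$, and let $B$ be a standard Brownian motion, all three independent. Distinct points $s_1,\dots,s_m$ cut $(0,1]$ into intervals $J_0,\dots,J_m$, whose lengths we denote by $\gamma_0,\dots,\gamma_m$. Put
\[
Q(s_1,\dots,s_m)=\sum_{j=0}^m B(J_j)^2/\gamma_j-B(1)^2 .
\]
For $k\in\{2m,2m+1\}$, $m\ge1$, define
\begin{equation}\label{Lambda}
\Lambda_k=\sup\{x_1+\dots+x_m+Q(s_1,\dots,s_m)\}.
\end{equation}
For even $k$ the supremum is over all choices of $m$ distinct points $(s_j,x_j)$ of $\Pi$. For odd $k$ it is over all choices of one point of $\Pi'$ and $m-1$ distinct points of $\Pi$.

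\begin{theo}\label{main}
Let $\T\in\{\Z,\R\}$. For every $k\ge2$ the variable $\Lambda_k$ is a.s.\ finite and
\[
L_n(k)-c_n(k)\ \Longrightarrow\ \Lambda_k,\qquad n\to\infty .
\]
The convergence holds jointly for any finite set of values of $k$.
\end{theo}

\begin{remark}
We have $\mathcal K=\pi/16$ for $\T=\Z$ and $\mathcal K=5\pi/128$ for $\T=\R$. Hence
\begin{align*}
\T=\Z:&\quad a_n=2\log n+\log\log n+\log(H^2/\pi),&& d_n=5\log\log n+\log(\pi/64),\\
\T=\R:&\quad a_n=2\log n+3\log\log n-\log\pi,&& d_n=5\log\log n+\log(25\pi/4096).
\end{align*}
\end{remark}

For $m=1$ the limit is a randomly shifted Gumbel law. Indeed, given $B$, the number of points with $x+Q(s)>z$ is Poisson with mean $e^{-z/2}\int_0^1e^{Q(s)/2}ds$. This gives the following special case.

\begin{prop}
For $k\in\{2,3\}$ and $z\in\R$,
\[
\pk{L_n(k)\le c_n(k)+z}\to\E{\exp(-e^{-z/2}\mathcal Z)},\qquad
\mathcal Z=\int_0^1\exp\Big(\frac{(B(s)-sB(1))^2}{2s(1-s)}\Big)ds .
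\]
\end{prop}

The variable $\mathcal Z$ is a.s.\ finite but has infinite mean.

\section{Applications}

\subsection{Unknown variance and lightly trimmed tests}
Let $X_1,X_2,\dots$ be iid with variance $\sigma^2\in(0,\infty)$. Let $\mathrm{RSS}_k$ be the least residual sum of squares of a piecewise constant fit to $X_1,\dots,X_n$ with $k$ change points and at least $r_n\in\mathbb N$ observations in each piece. The Gaussian likelihood ratio statistic with unknown variance is
\[
T_n(k)=n\log(\mathrm{RSS}_0/\mathrm{RSS}_k).
\]
The theory in \cite{BP} requires $r_n/n$ to stay positive. At the other extreme $r_n=1$, even the maximum over a single segment depends on the law of $X_1$; see \cite{KW}. In a wide range between the two, the limit is universal.

\begin{prop}\label{trim}
Let $k\ge2$.\\
i) If $X_1$ is normal and $r_n=1$, then $T_n(k)-c_n(k)\Rightarrow\Lambda_k$, with the constants for $\T=\Z$.\\
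ii) Let $n/r_n\to\infty$. Assume either that $\E{e^{t|X_1|}}<\infty$ for some $t>0$ and $r_n/\log^3n\to\infty$, or that $\E{|X_1|^p}<\infty$ for some $p>2$ and $r_n\ge n^{2/p}\log n$. Then $T_n(k)-c_{n/r_n}(k)\Rightarrow\Lambda_k$, with the constants for $\T=\R$.
\end{prop}

\subsection{The minimal penalty for least squares segmentation}
Let $\T=\Z$. Given a penalty $\beta_n$ per change point, let $\hat k_n$ be the smallest maximizer of $L_n(k)-k\beta_n$ over all $0\le k<n$. This is the estimator computed by optimal partitioning algorithms \cite{KFE}. Yao \cite{Yao} proved consistency for Schwarz's penalty $2\log n$ when $k$ is bounded; for later sufficient conditions see \cite{ZEF,VFLR}. Under the null hypothesis, and with no bound on $k$, the threshold turns out to be about half of Schwarz's penalty.

\begin{prop}\label{pen}
i) If $2\beta_n-a_n\to y\in\R$, then $\hat k_n\Rightarrow2m_y$, where $m_y$ is the a.s.\ unique maximizer of $\Lambda_{2m}-my$ over $m\ge0$, and $\Lambda_0=0$.\\
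ii) $\mathbb P\{\hat k_n=0\}\to1$ if and only if $\beta_n-\log n-\frac12\log\log n\to\infty$.
\end{prop}

\section{Proof of Theorem \ref{main}}

We write $\ell=\log n$, and ``whp'' means with probability tending to $1$ as $n\to\infty$. Constants $C$ do not depend on $n$ and may change between appearances. A superscript on $V$ indicates which Brownian motion is used.

\subsection{Auxiliary results}
By L\'evy's modulus of continuity and scaling, for each $\delta>0$ the variable
\begin{equation}\label{levy}
\sup\{V(I)-(2+\delta)\log(n/|I|):\ I\subset[-n,2n],\ |I|\le n\}
\end{equation}
is a.s.\ finite, and its law does not depend on $n$. In particular, whp $|W(I)|\le2\sqrt{\ell\max(|I|,1)}$ for all these intervals. On this event they have the following stability property.

{\bf (S)}: If $|I|\ge\ell^3$ and the endpoints of $I$ are moved by $O(|I|\ell^{-3})$, then $W(I)/\sqrt{|I|}$ changes by $O(\ell^{-1})$, and so $V(I)$ changes by $O(\ell^{-1/2})$.

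The next four lemmas are proved in the Appendix. The first two give upper bounds.

\begin{lem}\label{local}
Let $p\ge1$, $y\ge1$, and let $\Delta_0<\dots<\Delta_p$ be disjoint compact intervals or points. Suppose that for each $j$ the gap between $\Delta_{j-1}$ and $\Delta_j$ has length at least $y\max(|\Delta_{j-1}|,|\Delta_j|)$. Then
\[
\mathbb P\Big\{\sup_{t_0\in\Delta_0,\dots,t_p\in\Delta_p}\ \sum_{j=1}^pV((t_{j-1},t_j])>y\Big\}\le C_p\,y^{p/2-1}e^{-y/2}.
\]
\end{lem}

\begin{lem}\label{bounds}
Let $y\ge1$ and let $D$ be an interval with $|D|\ge1$.\\
i) The probability that $V(I)>y$ for some segment $I$ with $|I|\le|D|$ and an endpoint in $D$ is at most $C|D|y^\nu e^{-y/2}$. If we also require $|I|\ge l_0\ge1$, it is at most $C|D|l_0^{-1}y^{3/2}e^{-y/2}$.\\
ii) Let $l'\in\{1,2,4,\dots\}$. Consider adjacent segments $I,J$ with common endpoint in $D$, the shorter of length at most $|D|$ and the longer of length in $[l',2l')$. The probability that $V(I)+V(J)>y$ for some such $I,J$ is at most $C|D|y^{\nu+3/2}e^{-y/2}$.\\
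iii) Fix $p$ and let $A_p=5p+2$. Whp, all chains $I_1,\dots,I_r$ of $r\le p$ consecutive segments in $(0,n]$ satisfy
\[
\sum_{j=1}^rV(I_j)\le2v_1+2\sum_{j=2}^r(v_j-v_{j-1})_++A_p\log\ell,\qquad v_j=\log(n/|I_j|),
\]
and the term $2v_1$ may be omitted if $I_1$ starts at $0$. The same holds for chains read from right to left, with $n$ in place of $0$.
\end{lem}

The third lemma makes different scales independent.

\begin{lem}\label{dec}
Let $1\le b=b_n\le n$. On an extended probability space there are independent Brownian motions $W^-,W^+$ such that whp, for all intervals $I\subset[0,n]$,
\[
|V(I)-V^-(I)|\le C\ell^{-1/2}\ \text{ if }1\le|I|\le b\ell^{-3},\qquad
|V(I)-V^+(I)|\le C\ell^{-1/2}\ \text{ if }|I|\ge b\ell^{3}.
\]
\end{lem}

The last lemma gives the local constants in the two stationary directions. Put $q(y)=\kappa y^\nu e^{-y/2}$.

\begin{lem}\label{exact}
i) Fix $c>3$. As $y\to\infty$, uniformly over integers $w\in[y^3,y^c]$,
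\[
\pk{V(I)>y\text{ for some segment }I\subset(0,w]}\sim wq(y).
\]
ii) As $T,y\to\infty$ with $T\le y^2$,
\[
\mathbb P\Big\{\sup_{1\le t\le e^T}W(t)^2/t>y\Big\}\sim T\sqrt{y/(2\pi)}\,e^{-y/2}.
\]
For all $T\ge1$ and $y\ge0$ this probability is at most $CT(1+y)^{1/2}e^{-y/2}$.
\end{lem}

\subsection{Proof of Theorem \ref{main}}
Step 1 discards all partitions other than those described in the Introduction. Step 2 finds the point process of the spikes and their neighbours by integrating over $\mathcal M$. Step 3 adds the long segments.

Let $k\in\{2m,2m+1\}$. Fix $A\ge\max(A_5,A_{k+1})$, with one $A$ for all the values of $k$ considered, and fix $\eps\in(0,1/4)$. Put
\[
h=n\ell^{-A-7},\qquad w=\lceil\ell^{A+1}\rceil .
\]

\subsubsection{\bf Step 1}
A {\it spike} is a segment of length at most $\ell^A$. A {\it pair} is a spike $I$ together with an adjacent segment $J$ of length at most $h$. Spikes and pairs are called {\it clusters}. The {\it location} of a spike is its left endpoint, and that of a pair is the common endpoint of $I$ and $J$. The {\it excess} of a spike is $V(I)-a_n$, and that of a pair is $V(I)+V(J)-a_n-d_n$.

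A partition is {\it regular} if it has $m$ spikes whose removal from $(0,n]$ leaves $m+1$ intervals of length at least $n\ell^{-A}$. We fix one such choice of spikes. For odd $k$ there is one further change point $\tau$, and we denote by $J$ the shorter of the two segments that meet at $\tau$. A regular partition is {\it clustered} if $k$ is even, or if $|J|\le h$ and $J$ adjoins one of the $m$ spikes. A clustered partition consists of $m$ clusters and $m+1$ {\it long} segments, each of length at least $n\ell^{-A}/2$.

\medskip
{\it\underline{Irregular partitions}}. We show that whp
\begin{equation}\label{irr}
S(P)\le2m\ell\quad\text{for all irregular }P .
\end{equation}
Let $v_i=\log(n/|I_i|)\in[0,\ell]$, and let $N(v)$ be the number of maximal runs of consecutive indices in $E_v=\{i:v_i\le v\}$. There are at most $2m+2$ indices, so $N(v)\le m+1$. Apply Lemma \ref{bounds} iii) to the two chains that start at $0$ and at $n$ and end with the same longest segment. The sum of the positive increments of a sequence is the integral over $v$ of its number of upcrossings of $v$. Each run of $E_v$ that does not contain the longest segment gives exactly one upcrossing in one of the two chains. Hence
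\[
S(P)\le2\int_0^\ell(N(v)-1)_+\,dv+2A\log\ell .
\]
If $S(P)>2m\ell$, the set $\{v\in[0,\ell]:N(v)\le m\}$ therefore has measure less than $A\log\ell$. So there are $v'\le A\log\ell$ and $v''\ge\ell-A\log\ell$ with $N(v')=N(v'')=m+1$. Each run of $E_{v''}$ has at most two elements. It thus contains at most one run of $E_{v'}$, and so exactly one. Choose one index between every two consecutive runs of $E_{v''}$. The chosen segments have length at most $\ell^A$, and those indexed by $E_{v'}$ have length at least $n\ell^{-A}$. So $P$ is regular, which proves \eqref{irr}.

\medskip
{\it\underline{Clustered partitions}}. With a view to Section 6, we keep $A$ fixed in this part and let $m\ge1$ be arbitrary. Apply Lemma \ref{dec} with $b=n\ell^{-A-4}$. Clusters may then be evaluated with $W^-$ and long segments with $W^+$. For either type of cluster, let $\xi_i$ be the largest $W^-$-excess of a cluster of that type located in the cell $[ih,(i+1)h)$. By \eqref{center} and Lemma \ref{bounds} i), ii), where ii) is summed over $O(\ell)$ values of $l'$,
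\begin{equation}\label{xi}
\pk{\xi_i>x}\le C\,\frac hn\,e^{-x/2},\qquad x\le\ell .
\end{equation}
(If the corresponding level $y$ is below $1$, the right side exceeds $1$.)

Call a cluster {\it exceptional} if its spike lies in no block $(jw,(j+1)w]$, or if it is a pair with $|J|\notin[n^\eps,n^{1-\eps}]$. In the first case the location is within $\ell^A$ of $w\Z$, and such locations fill a fraction $O(1/\ell)$ of a cell. In the second case only $O(\eps\ell)$ values of $l'$ occur. So for large $n$ the maximum over exceptional clusters satisfies \eqref{xi} with $C\eps$ in place of $C$.

Let $G_M$ be the event that the conclusion of Lemma \ref{dec} holds, that {\bf (S)} holds for $W^+$, that all $\xi_i\le M$, and that
\[
V^+(I)\le M+3\log(n/|I|)\quad\text{for all }I\subset[0,n].
\]
By \eqref{levy} and \eqref{xi}, $\limsup_n\pk{G_M^c}\to0$ as $M\to\infty$.

Suppose that the clusters of $P$ are located in the cells $i_1<\dots<i_m$. The points $i_jh$ cut $(0,n]$ into intervals $I_0',\dots,I_m'$. On $G_M$, for $n$ large independently of $m$,
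\begin{equation}\label{split}
S(P)-c_n(k)\le\sum_{j=1}^m\xi_{i_j}+\sum_{j=0}^mV^+(I_j')+m .
\end{equation}
For fixed cells and types the terms on the right are independent, because the distances between the cells are much larger than $h$. Splitting the range into unit intervals, we get from \eqref{xi} and the $\chi^2_1$ tail that
\[
\E{e^{3\xi_i/5};\,\xi_i\le M}\le C_M\frac hn,\qquad
\E{e^{3V^+(I)/5};\,V^+(I)\le M+3\log\frac n{|I|}}\le C_M\Big(\frac{|I|}n\Big)^{-3/10}.
\]
We apply the exponential Markov inequality to \eqref{split}, and sum over the cells and over the at most $m$ positions of the pair. When each $s_j$ ranges over $[i_jh/n,(i_j+1)h/n)$, the gaps $\gamma_j$ stay within a factor $2$ of $|I_j'|/n$. The sum is therefore bounded by an integral. For large $n$, all $k\ge2$ and all $z\in\R$, we obtain
\begin{equation}\label{tight}
\pk{G_M,\ S(P)-c_n(k)>-z\text{ for some clustered }P}\le C_M^me^{3z/5}\,\mathcal I_m,
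\end{equation}
where
\[
\mathcal I_m=\int_{0<s_1<\dots<s_m<1}\prod_{j=0}^m\gamma_j^{-3/10}\,ds=\frac{\Gamma(7/10)^{m+1}}{\Gamma(7(m+1)/10)} .
\]

Call a clustered partition {\it good} if it has no exceptional cluster and all its long segments have length at least $2\eta n$. Requiring an exceptional cluster multiplies the bound \eqref{tight} by $Cm\eps$. Requiring a long segment shorter than $2\eta n$ restricts the integral to $\{\min_j\gamma_j<3\eta\}$. Since $M$ is arbitrary, for fixed $k$ and $z$ we get
\begin{equation}\label{good}
\lim_{\eps,\eta\to0}\limsup_{n\to\infty}\pk{S(P)-c_n(k)>-z\text{ for some clustered }P\text{ that is not good}}=0 .
\end{equation}

The same computation applies to the limit objects. Restrict to the event that all points of $\Pi,\Pi'$ have $x\le M$ and that $B(I)^2/|I|\le M+3\log(1/|I|)$ for all $I\subset[0,1]$. Use Mecke's formula in place of the sum over cells, and then let $M\to\infty$. As $\mathcal I_m$ decays faster than any exponential, for every $c$ we have
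\begin{equation}\label{limsum}
\sum_{m\ge1}e^{cm}\sum\exp\Big(\tfrac35\big(x_1+\dots+x_m+Q(s_1,\dots,s_m)\big)\Big)<\infty\quad\text{a.s.},
\end{equation}
where the inner sum is over the choices in \eqref{Lambda}, for either parity. In particular $\Lambda_k$ is finite and the supremum is attained.

\medskip
{\it\underline{The remaining partitions}}. Let $k$ be odd and fixed. We show that whp
\begin{equation}\label{rest}
S(P)\le ma_n+4\log\ell\quad\text{for all regular }P\text{ that are not clustered}.
\end{equation}
Suppose first that $|J|\le h$. Then $J$ has an endpoint at $0$ or $n$, so $V(J)\le3\log\ell$ whp by the law of the iterated logarithm. Deleting $\tau$ gives a clustered partition $P'$ with $2m$ change points, and $S(P)\le S(P')+V(J)+o(1)$ by {\bf (S)}. Now \eqref{tight} gives the claim.

Suppose next that $|J|>h$. We repeat the argument for \eqref{split} with $b=\sqrt n$ and cells of length $h'=h\ell^{-3}$, and with $\xi_i$ (for spikes only) and $G_M$ defined accordingly. On $G_M$,
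\[
S(P)-ma_n\le\sum_{j=1}^m\xi_{i_j}+Y+1 .
\]
Here $Y$ is the largest sum of $V^+$ over the $m+2$ intervals cut out by the points $i_jh'$ and $\tau$, as $\tau$ ranges over the points at distance at least $h/2$ from $\{0,i_1h',\dots,i_mh',n\}$. This distance has $O(\log\ell)$ dyadic ranges, and each is covered by $O(y)$ windows to which Lemma \ref{local} applies. Hence
\[
\pk{Y>y}\le C(\log\ell)\,y^{m/2+1}e^{-y/2},\qquad y\ge1 .
\]
On $G_M$ we have $Y\le C\log\ell$. With $\theta=1/2+1/\log\ell$,
\[
\E{e^{\theta\xi_i};\,\xi_i\le M}\le C_M\frac{h'}n\log\ell,\qquad \E{e^{\theta Y};\,Y\le C\log\ell}\le(\log\ell)^{C'} .
\]
Summing over the cells, the probability that $G_M$ holds and some such $P$ has $S(P)-ma_n>\log\ell$ is at most $C_M(\log\ell)^{C'+m}\ell^{-1/2}$. This tends to $0$, and \eqref{rest} follows.

The right sides of \eqref{irr} and \eqref{rest} lie below $c_n(k)$ by an amount tending to infinity. So \eqref{good} remains true when $P$ ranges over all partitions other than the good ones.

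\subsubsection{\bf Step 2}
Let $W^1,W^2$ be independent Brownian motions. For $0\le i<\lfloor n/w\rfloor$ put $s_i=iw/n$ and
\begin{align*}
U_i&=\max\{V^1(I): I\subset(iw,(i+1)w]\text{ a segment}\},\\
R_i&=\max\{V^2(J): J\text{ a real interval with an endpoint at }iw,\ n^\eps\le|J|\le n^{1-\eps}\}.
\end{align*}
Let $\Pi_n$ consist of the points $(s_i,U_i-a_n)$, and $\Pi_n'$ of the points $(s_i,U_i+R_i-a_n-d_n)$. Put
\[
K(\lambda)=\int_0^\lambda t^{1/2}(1-t)^\nu dt,\qquad \rho_\eps=\frac1{\mathcal K}\int_\eps^{1-\eps}K(1-\alpha)\,d\alpha ,
\]
and note that $\rho_\eps\to1$ as $\eps\to0$. Let $\Pi'_\eps$ be $\Pi'$ shifted by $2\log\rho_\eps$ in the $x$ direction, which multiplies its intensity by $\rho_\eps$. The aim of this step is to prove that
\begin{equation}\label{PPP}
(\Pi_n,\Pi_n')\Longrightarrow(\Pi,\Pi'_\eps)
\end{equation}
in the vague topology on $[0,1]\times(-\infty,\infty]$.

Let $y_*=(2-\eps)\ell$. By \eqref{levy}, $\max_iR_i\le y_*$ whp. Define
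\[
\varphi(y)=\Big(1-\frac y{2\ell}\Big)^\nu e^{y/2}\quad(0\le y\le y_*),\qquad \varphi(y)=\varphi(y_*)\quad(y>y_*).
\]
On $[0,y_*]$ we have $\varphi'=(1/2+o(1))\varphi$ uniformly, so $\varphi$ is nondecreasing for large $n$.

\medskip
{\it\underline{Integration over $\mathcal M$}}. We claim that for each interval $F\subset[0,1]$,
\begin{equation}\label{LLN}
e^{-d_n/2}\,\frac wn\sum_{i:s_i\in F}\varphi(R_i)\to\rho_\eps|F|\quad\text{in probability}.
\end{equation}
Cut $[\eps,1-\eps]$ into intervals $[\alpha,\alpha+\delta]$ of equal length $\delta<\eps/4$. A label $\sigma$ consists of one of these intervals and a side, left or right. Let $R_i^\sigma$ be the maximum of $V^2(J)$ over the intervals $J$ on that side of $iw$ with $n^\alpha\le|J|\le n^{\alpha+\delta}$. Then $R_i=\max_\sigma R_i^\sigma$. By Lemma \ref{exact} ii), scaling and the independence of the two sides, uniformly for $\sqrt\ell\le y\le2\ell$,
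\[
\pk{R_i^\sigma>y}\sim\delta\ell\sqrt{y/(2\pi)}\,e^{-y/2},\qquad \pk{R_i>y}\sim\sum_\sigma\pk{R_i^\sigma>y}.
\]
We integrate these relations against $\varphi'$. By the upper bound in the same lemma, the levels $y\le\sqrt\ell$ contribute $O(\ell^{7/4})=o(e^{d_n/2})$. The second relation shows that the nonnegative variable $\sum_\sigma\varphi(R_i^\sigma)-\varphi(R_i)$ has mean $o(e^{d_n/2})$. So we may treat the labels separately. The first relation gives, for fixed $0<\lambda\le1-\eps/2$,
\begin{equation}\label{mean}
\E{\varphi(R_i^\sigma\wedge2\lambda\ell)}\sim\frac{\delta\ell(2\ell)^{3/2}}{2\sqrt{2\pi}}K(\lambda)=e^{d_n/2}\,\frac{\delta K(\lambda)}{2\mathcal K}.
\end{equation}

We now truncate on both sides of the boundary of $\mathcal M$, as is usual for sums of random exponentials in the random energy model. Let $\lambda_-=1-\alpha-2\delta$ and $\lambda_+=1-\alpha+\delta$. By \eqref{levy}, whp $R_i^\sigma\le2\lambda_+\ell$ for all $i$. By \eqref{mean}, the nonnegative difference
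\[
\varphi(R_i^\sigma\wedge2\lambda_+\ell)-\varphi(R_i^\sigma\wedge2\lambda_-\ell)
\]
has mean at most $C\delta^2e^{d_n/2}$ for large $n$. The variables $\varphi(R_i^\sigma\wedge2\lambda_-\ell)$ are bounded by $n^{\lambda_-}$ and have mean $O(\ell^{5/2})$. Two of them are independent when $|i-i'|w>n^{\alpha+\delta}$. Therefore
\[
\mathrm{Var}\Big(\frac wn\sum_{i:s_i\in F}\varphi(R_i^\sigma\wedge2\lambda_-\ell)\Big)\le Cn^{\alpha+\delta-1}n^{\lambda_-}\ell^{5/2}=Cn^{-\delta}\ell^{5/2}\to0 .
\]
Sum over the $O(1/\delta)$ labels. The left side of \eqref{LLN} equals
\[
\frac{|F|}{\mathcal K}\sum_\alpha\delta K(1-\alpha-2\delta)+o_{\mathbb P}(1)
\]
plus a nonnegative term of mean at most $C\delta$. Letting $\delta\to0$ proves \eqref{LLN}.

\medskip
{\it\underline{The Poisson limit}}. Condition on $W^2$, on the event $\max_iR_i\le y_*$. The $U_i$ remain iid. For fixed $x$ and large $n$, all the levels $a_n+d_n+x-R_i$ lie in $[\eps\ell,3\ell]$. So Lemma \ref{exact} i) and \eqref{center} give, uniformly in $i$,
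\begin{align*}
\pk{U_i-a_n>x}&\sim\frac wn\,e^{-x/2},\\
\pk{U_i+R_i-a_n-d_n>x\mid W^2}&\sim\frac wn\,e^{-x/2}e^{-d_n/2}\varphi(R_i).
\end{align*}
These probabilities tend to $0$ uniformly. By \eqref{LLN}, their sums over $s_i\in F$ converge in probability to $|F|e^{-x/2}$ and $\rho_\eps|F|e^{-x/2}$. The conditional mean number of indices for which both events occur is at most
\[
C\,\frac wn\sum_i\min\big(1,e^{(R_i-d_n)/2}\big).
\]
The expectation of this is at most $C\ell^{-1/2}+C\,\pk{R_0>4\log\ell}$, which tends to $0$ by Lemma \ref{exact} ii).

Every subsequence has a further subsequence along which these limits hold a.s.\ for all rational $x$ and all $F$ with rational endpoints. Along it we apply the Poisson limit theorem for null arrays of independent point processes \cite[Chapter 16]{Kal}, conditionally on $W^2$, on the disjoint union of two copies of the state space. The limit law does not depend on $W^2$, so \eqref{PPP} follows.

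\subsubsection{\bf Step 3}
Apply Lemma \ref{dec} to $W$ with $b=n^{1-\eps/2}$, and then to the resulting $W^-$ with $b=n^{\eps/2}$, using fresh randomness. This gives independent Brownian motions $W^1,W^2,W^3$. Up to a uniform error $o_{\mathbb P}(1)$, $V$ agrees with $V^1$ on lengths in $[1,w]$, with $V^2$ on lengths in $[n^\eps/2,2n^{1-\eps}]$, and with $V^3$ on lengths at least $\eta n/2$. Let $B_n(s)=n^{-1/2}W^3(ns)$.

For $0<\eta<1/(m+1)$, let $\Phi_\eta(\Pi,\Pi',B)$ be the supremum in \eqref{Lambda} restricted to $\min_j\gamma_j\ge\eta$. Put $\Phi_{\eta,n}=\Phi_\eta(\Pi_n,\Pi_n',B_n)$. We claim that
\begin{equation}\label{sandwich}
\sup_{P\text{ good}}S(P)-c_n(k)-o_{\mathbb P}(1)\le\Phi_{\eta,n}\le L_n(k)-c_n(k)+o_{\mathbb P}(1).
\end{equation}
Each spike of a good partition lies in a block $(iw,(i+1)w]$. Translate $J$, if present, so that its endpoint at the spike moves to $iw$, and move the endpoints of the long segments to the points $iw$. By {\bf (S)}, this gives the first inequality.

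Conversely, given an admissible choice of points, take a maximizing segment in each chosen block. For the point of $\Pi_n'$, take an interval attaining $R_i$, move its endpoint $iw$ so that it adjoins that segment, and round its other endpoint to $\T$. The result defines a partition with $k$ change points, and {\bf (S)} gives the second inequality.

The map $\Phi_\eta$ is a.s.\ continuous at $(\Pi,\Pi_\eps',B)$. Indeed, $Q$ is bounded and continuous on $\{\min_j\gamma_j\ge\eta\}$, and depends continuously on $B$ there. Almost surely an admissible choice exists, no gap equals $\eta$, and only finitely many points lie above any level. So only finitely many points affect the supremum. By \eqref{PPP},
\[
\Phi_{\eta,n}\Longrightarrow\Phi_\eta(\Pi,\Pi',B)+2\cdot\mathbf 1_{\{k\text{ odd}\}}\log\rho_\eps ,
\]
and the right side tends a.s.\ to $\Lambda_k$ as $\eps,\eta\to0$.

By \eqref{sandwich} for one fixed choice of $\eps$ and $\eta$, the sequence $L_n(k)-c_n(k)$ is bounded below in probability. Step 1 then shows that $L_n(k)$ is attained by a good partition, with probability tending to $1$ as $n\to\infty$ and then $\eps,\eta\to0$. Hence, by \eqref{sandwich}, for every $\delta>0$,
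\[
\lim_{\eps,\eta\to0}\limsup_{n\to\infty}\pk{|L_n(k)-c_n(k)-\Phi_{\eta,n}|>\delta}=0 .
\]
This proves the convergence. It is joint in $k$, because the same $\Pi_n,\Pi_n',B_n$ serve for all the values of $k$ considered.
\QED

\section{Proof of Proposition \ref{trim}}
We may assume that $\E{X_1}=0$ and $\sigma=1$. Let $D_n=\mathrm{RSS}_0-\mathrm{RSS}_k$. This is the maximum \eqref{LR} restricted to $t_{i+1}-t_i\ge r_n$. In case i) it equals $L_n(k)$.

In case ii) we use the Koml\'os--Major--Tusn\'ady approximation \cite{KMT,Maj}. There is a coupling in which $\max_{j\le n}|S_j-W(j)|$ is a.s.\ $O(\log n)$ under the exponential moment condition, and a.s.\ $o(n^{1/p})$ under the $p$-th moment condition. In both cases the error is $o(\sqrt{r_n/\ell})$. The standardized increments of $W$ over lengths at least $1$ are uniformly $O_{\mathbb P}(\sqrt\ell)$. So replacing the partial sums by $W$ changes $D_n$ by $o_{\mathbb P}(1)$.

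Rounding real change points down to integers preserves the constraint $t_{i+1}-t_i\ge r_n$. Since $r_n\ge\ell^3$ for large $n$, property {\bf (S)} shows that allowing real change points also changes the maximum by $o_{\mathbb P}(1)$. By Brownian scaling, the resulting variable has the law of $L_{n/r_n}(k)$ for $\T=\R$.

Thus in both cases Theorem \ref{main} gives the stated limit for $D_n$, and $D_n=O_{\mathbb P}(\ell)$. By the Marcinkiewicz--Zygmund law of large numbers, $\mathrm{RSS}_0/n=1+O_{\mathbb P}(n^{-c})$ for some $c>0$. Hence
\[
T_n(k)=-n\log(1-D_n/\mathrm{RSS}_0)=D_n+o_{\mathbb P}(1).
\]
\QED

\section{Proof of Proposition \ref{pen}}
i) For large $n$ we have $\beta_n\ge\ell$. Let $P=(I_0,\dots,I_k)$ be an optimal partition with $k=\hat k_n\ge1$, and put $v_i=\log(n/|I_i|)$. Merging $I_i,\dots,I_j$ cannot increase the penalized criterion, so
\begin{equation}\label{merge}
V(I_i)+\dots+V(I_j)\ge(j-i)\ell,\qquad 0\le i<j\le k .
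\end{equation}
We work on the event of Lemma \ref{bounds} iii) with $p=5$, and take $A=A_5$.

\medskip
{\it\underline{The optimal partition is clustered}}. Order the indices by the values $v_i$, breaking ties by index. Call an index a {\it trough} if it precedes each of its neighbours in this order. No two troughs are adjacent.

If $0$ were not a trough, then $v_1\le v_0$ and so $V(I_0)+V(I_1)\le A\log\ell$, contrary to \eqref{merge}. So $0$ is a trough, and by symmetry so is $k$. Between consecutive troughs the sequence $v_i$ first increases and then decreases. On any such chain of at most five segments, the lemma bounds the sum of $V$ by $2\max_iv_i+A\log\ell<3\ell$. By \eqref{merge}, no such chain has four segments. Hence $k=2m$, and the troughs are the even indices.

Now compare \eqref{merge} with the lemma on three kinds of chains:
\begin{align*}
I_{i-1},I_i,I_{i+1}\ \ (i\text{ odd}):&\qquad 2\ell\le2v_i+A\log\ell,\\
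I_{i-2},\dots,I_{i+2}\ \ (i\text{ even},\ 0<i<k):&\qquad 4\ell\le2(v_{i-1}+v_{i+1}-v_i)+A\log\ell,\\
I_0,I_1,I_2:&\qquad 2\ell\le2(v_1-v_0)+A\log\ell .
\end{align*}
The last inequality has a mirror image at $n$. Since all $v_i\le\ell$, we get $|I_i|\le\ell^A$ for odd $i$ and $|I_i|\ge n\ell^{-A}$ for even $i$. So whp $\hat k_n$ is even, and $P$ is clustered if $\hat k_n>0$.

\medskip
{\it\underline{Passage to the limit}}. Comparison with the trivial partition gives $S(P)\ge2m\beta_n$. Hence $S(P)-c_n(2m)>-m(|y|+1)$ for large $n$. By \eqref{tight}, for every $m_0$,
\[
\limsup_{n\to\infty}\mathbb P\{\hat k_n>2m_0\}\le\limsup_{n\to\infty}\pk{G_M^c}+\sum_{m>m_0}C_M^me^{m(|y|+1)}\mathcal I_m .
\]
Letting $m_0\to\infty$ and then $M\to\infty$ shows that $\hat k_n$ is tight.

By \eqref{limsum}, each $\Lambda_{2m}$ is attained and $\Lambda_{2m}-my\to-\infty$ a.s. By Mecke's formula, a.s.\ no two distinct finite subsets of $\Pi$ give the same value of $\sum_j(x_j-y)+Q$. So the numbers $\Lambda_{2m}-my$ are a.s.\ distinct, and $m_y$ is well defined. By the joint convergence in Theorem \ref{main}, the maximizer of $L_n(2m)-2m\beta_n$ over $m\le m_0$ converges in law to the maximizer of $\Lambda_{2m}-my$ over $m\le m_0$. Tightness lets us send $m_0\to\infty$, which proves i).

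ii) For every $y$ we have $\pk{m_y=0}\le\pk{\Lambda_2\le y}<1$. Also $\pk{m_y=0}\to1$ as $y\to\infty$, since $\sup_m\Lambda_{2m}<\infty$ by \eqref{limsum}. The event $\{\hat k_n=0\}$ increases with $\beta_n$, so the claim follows from i).
\QED

\section{Appendix: proofs of Lemmas \ref{local}--\ref{exact}}

{\bf Proof of Lemma \ref{local}.}
Let $\chi^2$ be the sum of $V$ over the $p$ gaps, which has the $\chi^2_p$ law. Let $\omega_j$ be the oscillation of $W$ on $\Delta_j$ divided by $\sqrt{|\Delta_j|}$, with $\omega_j=0$ for a point. Then $\zeta=2\sum_j\omega_j$ is independent of $\chi$ and has Gaussian tails, with constants depending only on $p$. By the triangle inequality, the square root of the supremum is at most $\chi+\zeta/\sqrt y$. So the event implies $\chi^2\ge z:=(y-2\zeta)_+$.

Given $\zeta$, this has probability at most $C(1+z)^{p/2-1}e^{-z/2}$. Since $y/(1+2\zeta)\le1+z\le2y$, the unconditional probability is at most
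\[
Cy^{p/2-1}e^{-y/2}\,\E{(1+2\zeta)^{1/2}e^\zeta}.
\]
\QED

{\bf Proof of Lemma \ref{bounds}.}
Consider chains with $|I_j|\in[l_j,2l_j)$, where the $l_j$ are powers of $2$. Place each endpoint in a window of a grid whose mesh is $1/(4y)$ times the smallest $l_j$ among the segments of the chain that end there. Every tuple of windows that contains such a chain satisfies the hypothesis of Lemma \ref{local}. It remains to count the tuples.

i) For $|I|\in[l,2l)$ there are at most $C|D|y^2/l$ tuples. Summing over $l$ gives the second bound, and the first for $\T=\R$. For $\T=\Z$ we may instead use the at most $C|D|l$ pairs of integer endpoints, and $\sum_l\min(y^2/l,l)\le Cy$.

ii) If the shorter segment has length in $[l,2l)$, there are at most $C|D|y^3/l$ tuples. For $\T=\Z$ we may instead fix both endpoints of the shorter segment, which leaves at most $C|D|ly$ tuples. The sum over $l$ is at most $C|D|y^3$ for $\T=\R$, and at most $C|D|y^2$ for $\T=\Z$.

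iii) Fix $l_1,\dots,l_r$. Let $u$ be the value of $v_1+\sum_j(v_j-v_{j-1})_+$ when each $|I_j|$ is replaced by $l_j$. This replacement changes the value by $O(1)$, so it suffices to use the level $y=2u+A_p\log\ell-C$, which is $O(\ell)$.

The first endpoint has at most $Cyn/l_1$ possible windows. Given the previous window, the right endpoint of $I_j$ has at most $Cy\max(1,l_j/l_{j+1})$ possible windows for $j<r$, and at most $Cy$ for $j=r$. So there are at most $Cy^{r+1}e^u$ tuples, and the probability of exceeding $y$ is at most $C\ell^{3p/2-A_p/2}$. There are $O(\ell^p)$ choices of the $l_j$, so the total probability is $O(1/\ell)$.

If $I_1$ starts at $0$, take $\Delta_0=\{0\}$, which removes the factor $n/l_1$. Time reversal gives the last assertion.
\QED

{\bf Proof of Lemma \ref{dec}.}
Let $\widetilde W$ be an independent copy of $W$, and let $\mathcal L$ denote linear interpolation on $b\Z$. The processes $\mathcal LW$ and $W-\mathcal LW$ are independent. Hence
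\[
W^-=W-\mathcal LW+\mathcal L\widetilde W,\qquad W^+=\mathcal LW+\widetilde W-\mathcal L\widetilde W
\]
are independent Brownian motions. By \eqref{levy}, whp the process $W-W^-$ has slope $O(\sqrt{\ell/b})$ on $[0,n]$, and $W-W^+$ is $O(\sqrt{\ell b})$ there. In the two stated ranges, the standardized increments therefore change by $O(1/\ell)$. They are themselves $O(\sqrt\ell)$, and the claim follows.
\QED

{\bf Proof of Lemma \ref{exact}.}
In both parts the standardized increments are nonnegatively correlated. Let $p_+$ be the probability that one of them exceeds $\sqrt y$. By symmetry and Slepian's inequality, the probability that one of them exceeds $\sqrt y$ in absolute value lies between $2p_+-p_+^2$ and $2p_+$. So it suffices to find $p_+$.

i) We use the Gumbel limit theorems of \cite{SV} (for $\T=\Z$) and \cite{Kab} (for both cases), in the following equivalent form. If $N,y\to\infty$ and $Nq(y)/2\to1$, then
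\begin{equation}\label{SVK}
\pk{W(I)\le\sqrt{y|I|}\text{ for all segments }I\subset(0,N]}\to e^{-1}.
\end{equation}
Take any sequence of admissible pairs $(y,w)$ with $y\to\infty$, and choose such an $N$ divisible by $w$. By Lemma \ref{bounds} i), some segment longer than $y^2$ has $V(I)>y$ with probability $O(y^{-\nu-1/2})$. A shorter segment that lies in no block $(jw,(j+1)w]$ has an endpoint within $y^2$ of $w\Z$. By the same lemma, one of these has $V(I)>y$ with probability $O(y^2/w)$. Both bounds tend to $0$. The blocks are independent, so \eqref{SVK} gives $(1-p_+)^{N/w}\to e^{-1}$. Hence $p_+\sim w/N\sim wq(y)/2$.

ii) The process $e^{-t/2}W(e^t)$ is stationary with correlation $e^{-|t|/2}$. Pickands' theorem \cite{Pic,Pit} gives $p_+\sim\frac12Ty\Psi(\sqrt y)$ as $y\to\infty$ for each fixed $T$. Covering $[0,T]$ by unit intervals yields both upper bounds.

For the lower bound we use Bonferroni's inequality over the $\lfloor T\rfloor$ unit intervals in $[0,T]$. Comparing $T=1$ with $T=2$ shows that exceedances in two adjacent intervals have joint probability $o(y\Psi(\sqrt y))$. For two nonadjacent intervals, the sum of two values of the process has variance at most $2+2e^{-1/2}$. So the Borell--TIS inequality bounds the joint probability by $Ce^{-3y/5}$. Since $T\le y^2$, the double sum is negligible.
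\QED

\end{document}
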